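\documentclass[12pt]{article}
\usepackage[authoryear]{natbib}
\usepackage{geometry,amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Inheritance, Clocks, and Optimal Bet Hedging}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
How fast can a population grow in a correlated random environment that none of its members can sense? Earlier work optimizes within particular families of inheritance rules. We optimize over all rules, allowing any amount of hidden heritable memory. For two equally fit phenotypes in a positively correlated Markov environment, we determine the optimal growth rate through third order in the strength of selection. To this order the optimum is attained by staggered clocks, and by no rule with bounded memory. As a consequence we obtain the low-rate expansion of the rate--distortion function of the binary symmetric Markov source. Under strong selection we construct an exactly optimal rule, which in a two-state environment needs one heritable bit.
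\end{abstract}

\section{Introduction}

A genotype that faces an unpredictable environment can gain by spreading its offspring over several phenotypes \citep{cohen}. When successive environments are independent, the best way to do so is well understood \citep{kelly,haccou}. When they are correlated, inheritance becomes useful. Selection enriches the phenotypes that did well recently, and inheritance carries this information forward even though no individual observes anything.

The standard model of this effect lets an offspring keep or switch its parent's phenotype with fixed probabilities \citep{lachmann,kussell,skanata}. \citet{dombry} and \citet{rivoire} pose the problem of maximizing growth over inheritance rules in general. They obtain bounds, and they solve special cases, such as those with no heredity, with one viable phenotype per environment, or with Gaussian structure. Recently \citet{mattingly} has optimized the parent--offspring correlation of a continuous trait. To our knowledge, the optimum over all rules has remained open even for two phenotypes in a symmetric two-state environment. One obstacle is that the growth rate is a Lyapunov exponent of random matrices. Another is that an organism can transmit more than its phenotype, so the matrices can have any size.

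\paragraph{Highlights of the model}
Each individual inherits a \emph{mark} from a finite set. The mark has no direct effect on fitness. It governs the distribution of the individual's phenotype and of the mark that it passes on. In the leading case there are two phenotypes $x=\pm1$, with log fitness $sxg_t$ in generation $t$. Here $s$ is the strength of selection, and $g_t$ is a mean-zero function of a Markov chain with autocovariances $\rho_k\ge0$.

\paragraph{Key result}
Let $\sigma^2=\sum_{k\in\Z}\rho_k$ and $\kappa=\sum_{k\in\Z}|k|\rho_k$. Theorem \ref{thm:weak} shows that the optimal growth rate is
\[
\tfrac12\sigma^2s^2-\sigma^2\sqrt{\kappa/3}\;s^3+o(s^3).
\]
To attain it, each lineage redraws its phenotype at regular intervals of about $\sqrt{3\kappa}/(\sigma^2s)$ generations, with different lineages out of phase. The main work is to show that no other rule does better. Theorem \ref{thm:memory} shows that any bound on the number of marks makes the cubic coefficient strictly worse. In particular, standard phenotype switching is not optimal.

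\paragraph{Source coding}
The growth problem is dual to lossy compression of the environment. The rate--distortion function of the binary symmetric Markov source was found by \citet{gray70} below a critical distortion. Above that level, \citet{berger77} and \citet{jalali} give bounds. Corollary \ref{cor:rd} determines the function through third order at the opposite end of the curve. We are not aware of an earlier determination of the cubic term. We do not obtain a closed form at intermediate distortion, or at intermediate strengths of selection.

\paragraph{Structure}
Section \ref{sec:informal} explains the key result informally, and Section \ref{sec:model} sets up the model. Section \ref{sec:key} states the result, and Section \ref{sec:memory} considers bounded memory. Section \ref{sec:strong} turns to strong selection. Sections \ref{sec:disc} and \ref{sec:conc} contain a discussion and a conclusion. The longer proofs are in the appendices.

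\section{Informal Treatment of the Key Result}\label{sec:informal}

This section is heuristic, and the proofs do not rely on it. Follow one line of descent, ignoring selection. Suppose that its phenotype changes rarely, and let $c_k$ be the correlation between phenotypes $k$ generations apart.

A population that is split evenly between the phenotypes, and whose members keep their phenotypes for longer than the environment's memory, grows at a rate of about $\sigma^2s^2/2$. Two losses must be subtracted. First, a change of phenotype discards what recent selection has revealed. This costs $\kappa s^2(1-c_1)/2$. Second, selection pushes the population away from the even split. The mean phenotype acquires a variance of about $\sigma^2s^2\sum_{k\ge1}c_k^2$, and this fraction of the gain is lost. The growth rate is therefore roughly
\[
\frac{\sigma^2s^2}{2}-\frac{\kappa s^2}{2}(1-c_1)-\frac{\sigma^4s^4}{4}\sum_{k\in\Z}c_k^2 .
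\]

Suppose that the phenotype is redrawn once in $L$ generations on average, so that $1-c_1=1/L$. With memoryless redraws $c_k$ decays geometrically, and $\sum c_k^2\approx L$. If redraws are exactly $L$ generations apart, with a phase that differs across lineages, then $c_k=(1-|k|/L)_+$ and $\sum c_k^2\approx2L/3$. The first loss is unchanged and the second is a third smaller. After optimizing $L$, the total loss falls from $\sigma^2\sqrt{\kappa/2}\,s^3$ to $\sigma^2\sqrt{\kappa/3}\,s^3$.

Every stationary $\pm1$ process satisfies $1-c_k\le|k|(1-c_1)$, so none loses its correlation faster than the clock does. This suggests that the clock is optimal. A proof must also cover rules with arbitrarily long memory, for which the expansion above need not be valid.

\section{Model}\label{sec:model}

Generations are indexed by $t=1,2,\dots$, reproduction is asexual, and the population is a continuum.

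\begin{enumerate}
\item The \emph{environment} $(E_t)$ is a stationary, irreducible, aperiodic Markov chain on a finite set. Its transition matrix is $P$ and its stationary law is $\pi$.
\item There are finitely many \emph{phenotypes}. Phenotype $x$ leaves $f(x,e)>0$ offspring in environment $e$.
\item A \emph{rule with $K$ marks} is a family of nonnegative $K\times K$ matrices $T_x$ whose sum is stochastic. With probability $T_x(z,z')$, an individual born with mark $z$ develops phenotype $x$ and gives mark $z'$ to its offspring.
\end{enumerate}

\emph{Phenotype switching} is the special case in which the transmitted mark is the phenotype itself. Every model with finitely many heritable types is also a special case, with the parent's type as the mark.

Start with mass $1/K$ of each mark. Let $(X_t)$ be the phenotypes that the rule generates along a line of descent in the absence of selection. This process is independent of the environment. The mass of the population after $n$ generations is
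\[
W_n=\frac1K\,\one^{\top}\prod_{t=1}^n\Big(\sum_xf(x,E_t)T_x\Big)\one=\E_X\prod_{t=1}^nf(X_t,E_t).
\]
The \emph{growth rate} $\Lambda=\lim n^{-1}\ln W_n$ exists almost surely and equals $\lim n^{-1}\E\ln W_n$ \citep{fk}. Let $\Lambda_K$ be its supremum over rules with $K$ marks, and let $\Lambda^*=\sup_K\Lambda_K$.

Define the finite-horizon optimum
\[
J_n=\max_w\ \E\ln\sum_{x_1,\dots,x_n}w(x_1,\dots,x_n)\prod_{t=1}^nf(x_t,E_t),
\]
where $w$ ranges over probability distributions on words of $n$ phenotypes.

\begin{proposition}\label{prop:block}
$\Lambda^*=\sup_nJ_n/n=\lim_nJ_n/n$.
\end{proposition}
\begin{proof}
Every rule has $\E\ln W_n\le J_n$, so $\Lambda^*\le\liminf J_n/n$. Conversely, fix $n$ and an optimal $w$. Consider the rule that generates independent words with law $w$, using as its mark the part of the current word generated so far. The descendants of the initial individuals with the empty mark grow at rate $J_n/n$.
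\end{proof}

\section{Key Result}\label{sec:key}

In this section and the next there are two phenotypes $x=\pm1$, and
\begin{equation}\label{eq:f}
f(x,e)=\exp\{s\,x\,g(e)\},\qquad \E\, g(E_t)=0,\qquad s>0 .
\end{equation}
A factor that depends only on $e$ adds the same constant to all growth rates. Hence \eqref{eq:f} covers any two phenotypes with equal mean log fitness. Write $g_t=g(E_t)$ and $\rho_k=\E g_0g_k$. We assume that the environment is positively correlated:
\begin{equation}\label{eq:pos}
\rho_1>0,\qquad\rho_k\ge0\ \text{ for all }k .
\end{equation}
Neither symmetry nor reversibility is assumed. Put
\[
\sigma^2=\sum_{k\in\Z}\rho_k,\qquad\kappa=\sum_{k\in\Z}|k|\rho_k,\qquad L^*=\frac{\sqrt{3\kappa}}{\sigma^2s}.
\]

The \emph{staggered clock} with period $L$ divides time into blocks of $n=\lceil s^{-6/5}\rceil$ generations. At the start of each block, every lineage draws a phase uniformly modulo $L$. It cuts the block after each generation congruent to that phase, and gives the pieces independent fair signs. This rule can be implemented with $2nL$ marks.

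\begin{thm}\label{thm:weak}
Assume \eqref{eq:f} and \eqref{eq:pos}. As $s\to0$,
\[
\Lambda^*=\frac{\sigma^2}{2}s^2-\sigma^2\sqrt{\frac{\kappa}{3}}\;s^3+o(s^3).
\]
The staggered clock with period $\lfloor L^*\rfloor$ has growth rate $\Lambda^*-o(s^3)$.
\end{thm}

\begin{proof}[Sketch of proof (see Appendix \ref{app:weak} for the full proof)]
A moment expansion within one block shows that the clock grows at rate at least
\begin{equation}\label{eq:clock}
\frac{\sigma^2s^2}{2}-\frac{\kappa s^2}{2L}-\frac{\sigma^4s^4L}{6}-o(s^3).
\end{equation}
At $L=\lfloor L^*\rfloor$ this is the stated value.

For the upper bound, let $\eta$ be any mean-zero function of the environment. By Jensen's inequality, $\E\ln W\le\ln\E[We^{-\eta}]$. This is the usual dual bound of rate--distortion theory \citep{berger71}. The expectation on the right is linear in the law of $X$, so it suffices to bound it for each fixed sequence of phenotypes. We take $\eta$ to be the leading fluctuation of the clock's own log population size, corrected for skewness. A sequence then gains from losing its correlation over $L$ generations, and it pays for each change of phenotype. The triangle inequality shows that the gain cannot exceed the cost when $L$ is just below $L^*$.
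\end{proof}

Now suppose that $g$ takes the values $\pm1$. The rate--distortion function of the source $(g_t)$, in nats, is
\[
R(D)=\inf_n\frac1n\min\Big\{I(g_1^n;X_1^n):\ \frac1n\sum_{t\le n}\Pr(X_t\ne g_t)\le D\Big\}.
\]
It is convex and continuous, and it vanishes for $D\ge1/2$ \citep{berger71}.

\begin{cor}\label{cor:rd}
As $\theta=1-2D$ decreases to zero,
\[
R(D)=\frac{\theta^2}{2\sigma^2}+\frac{\sqrt{\kappa/3}}{\sigma^4}\,\theta^3+o(\theta^3).
\]
For the binary symmetric Markov source with flip probability $q\in(0,1/2)$,
\[
R(D)=\frac{q}{2(1-q)}\,\theta^2+\frac{q}{(1-q)^2}\sqrt{\frac{1-2q}{6}}\;\theta^3+o(\theta^3).
\]
\end{cor}
\begin{proof}
By the Gibbs variational principle, $J_n$ is the maximum of $s\sum_t\E X_tg_t-I(g_1^n;X_1^n)$ over conditional laws of $X_1^n$ given $g_1^n$. Proposition \ref{prop:block} gives $\Lambda^*(s)=\sup_D[s(1-2D)-R(D)]$. By convex duality, $R(D)=\sup_{s\ge0}[s\theta-\Lambda^*(s)]$. Since $\Lambda^*(s)/s$ is nondecreasing, only $s=O(\theta)$ matters in this supremum, and Theorem \ref{thm:weak} yields the first formula. For the Markov source, $\rho_k=(1-2q)^{|k|}$, so $\sigma^2=(1-q)/q$ and $\kappa=(1-2q)/(2q^2)$.
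\end{proof}

\section{Bounded Memory}\label{sec:memory}

The clock uses more marks as selection weakens. One might hope to avoid this by keeping a fixed set of marks and making transitions between them rare. The next result rules this out.

\begin{thm}\label{thm:memory}
Assume \eqref{eq:f} and \eqref{eq:pos}. For every $K$ there is $c_K>0$ such that $\Lambda_K\le\Lambda^*-c_Ks^3$ for all sufficiently small $s$.
\end{thm}

\noindent\textbf{Proof} See Appendix \ref{app:memory}.

\medskip
The reason is that a bounded number of marks cannot keep exact time. A rule that changes phenotype often enough to hedge well must sometimes undo a change too early. Such a reversal pays the cost of two changes and buys little diversification.

\section{Strong Selection}\label{sec:strong}

We now allow $k\ge2$ environments and $k$ phenotypes, each adapted to one environment. Following \citet{haccou}, write
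\[
f(x,e)=d(e)\,Q(x,e),
\]
where we assume that $Q$ is an invertible stochastic matrix. Selection is strong when $Q$ is close to the identity. Let $H$ be the entropy rate of the environment, and put $G=\E\ln d(E_1)-H$. As in \citet{kelly}, $G$ bounds the growth rate even of a population that observes all past environments, because $W_n/\prod_td(E_t)$ is then still a probability distribution over environmental histories.

For a word $y$ of phenotypes define
\[
w^*(y_1,\dots,y_n)=\E\prod_{t=1}^nQ^{-1}(E_t,y_t).
\]

\begin{proposition}\label{prop:strong}
\begin{enumerate}
\item[(i)] $\Lambda^*\le G$, with equality if and only if $w^*(y)\ge0$ for every word $y$.
\item[(ii)] Suppose that all entries of $P$ are at least $p>0$, and that $Q(x,x)\ge1-p^2/10$ for all $x$. Then a rule with $k$ marks has growth rate $G$.
\item[(iii)] Let $E_t=\pm1$ flip with probability $q\in(0,1/2)$, and let $f(x,e)=\exp(sxe)$, so that
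\[
G=\ln(2\cosh s)+q\ln q+(1-q)\ln(1-q).
\]
Then $\Lambda^*=G$ if and only if $\cosh s\ge(1-q)/q$. In that case $G$ is attained by a rule with two marks, and by no phenotype-switching rule.
\end{enumerate}
\end{proposition}

\noindent\textbf{Proof} See Appendix \ref{app:strong}.

\medskip
The criterion in (i) is the familiar condition for tightness of Shannon's lower bound. Its validity at small distortion, and the threshold in (iii), are due to \citet{gray70,gray71}. The proposition adds an explicit optimal rule with only $k$ marks. Under strong selection, these marks are worth as much as a complete record of past environments.

\section{Discussion}\label{sec:disc}

\paragraph{Growth and information}
Rate--distortion theory has been applied to growth in independent environments by \citet{moffett}. Strategies described by distributions over phenotype histories, as in Proposition \ref{prop:block}, appear in \citet{kobayashi}. We claim no novelty for these viewpoints. Our contribution is to solve the resulting optimization problem under weak selection, where the relevant histories become arbitrarily long.

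\paragraph{Memory and timers}
\citet{kussell} observe that remembering ancestral phenotypes can help when the sequence of environments has longer memory. In our results hidden marks help even when the environment is a two-state Markov chain. Timers that run across generations do exist: \citet{norman} find that \emph{Bacillus subtilis} leaves its motile state in a memoryless way, while the duration of its chained state is tightly controlled. We do not claim that hedging explains that example.

\paragraph{Limits of the analysis}
Marks are costless in our model, and the population is infinite. The advantage of a clock is of order $s^3$, so a small cost of memory could outweigh it. Theorem \ref{thm:weak} does not cover negative correlation or more than two phenotypes. The rate at which the best constant $c_K$ tends to zero is also left open.

\section{Conclusion}\label{sec:conc}

We have solved the problem of optimal inheritance without sensing in two regimes. Under strong selection a few hidden marks are exactly optimal. Under weak selection the optimum through third order is attained by lineages that change phenotype on staggered schedules, and attaining it requires unbounded memory. Standard phenotype switching falls short in both regimes, already in a symmetric two-state environment.

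\appendix

\section{Proof of Theorem \ref{thm:weak}}\label{app:weak}

\paragraph{Preliminaries}
Let $n=\lceil s^{-6/5}\rceil$ and $\delta=s\sqrt n$, and let $L\in[L^*/2,3L^*]$ be an integer. The constant $C$, which may change from line to line, and all implied constants depend only on $(P,g)$. Note that
\[
\delta^5+s^4n+s^4L^2=O(s^2),\qquad s^2\ln^2(1/s)=o(s^3n).
\]
From now on $g$ denotes the vector $(g_1,\dots,g_n)$. We use three standard properties of the chain, valid for some $\vartheta\in(0,1)$.
\begin{enumerate}
\item[(F1)] $|P^b(e,e')/\pi(e')-1|\le C\vartheta^b$.
\item[(F2)] A joint cumulant of two, three or four of the $g_t$ is at most $C\vartheta^{d/3}$ in absolute value, where $d$ is the diameter of the set of indices.
\item[(F3)] $\E\exp\langle c,g\rangle\le\exp(C|c|^2)$ for all $c\in\mathbb R^n$.
\end{enumerate}
For (F2), apply (F1) across the largest gap between the indices. For (F3), apply Azuma's inequality to the Doob martingale, whose $t$-th increment is at most $C\sum_{j\ge t}\vartheta^{j-t}|c_j|$ in absolute value.

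Let $A_k=(1-|k|/L)_+$. Then
\[
\sum_{k\in\Z}A_k=L,\qquad\sum_{k\in\Z}A_k^2=\frac{2L^2+1}{3L},\qquad\sum_{k\in\Z}|k|A_k=\frac{L^2-1}{3}.
\]
Define the $n\times n$ matrices $A=(A_{i-j})$ and $\Gamma=(\rho_{i-j})$, and put $V=\langle g,Ag\rangle$. If $X$ is one block of the staggered clock, then $\E X_iX_j=A_{i-j}$. Hence $V=\E_X\langle X,g\rangle^2\ge0$, and (F3) gives $\|V\|_r=O(n)$ for each fixed $r$.

For symmetric matrices $M,M'$ with entries in $[-1,1]$, (F2) gives
\begin{equation}\label{eq:cov}
\operatorname{Cov}\big(\langle g,Mg\rangle,\langle g,M'g\rangle\big)=2\tr(M\Gamma M'\Gamma)+O(n).
\end{equation}
By \eqref{eq:pos}, the operator norm of $\Gamma$ is at most $\sigma^2$, so $\tr(A\Gamma A\Gamma)\le\sigma^4\tr A^2$. Therefore, for $x\in\{\pm1\}^n$,
\begin{equation}\label{eq:var}
\operatorname{Var}V\le\tfrac43\sigma^4nL+O(n),\qquad\E\langle x,g\rangle^4=3\langle x,\Gamma x\rangle^2+O(n).
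\end{equation}

\paragraph{Lower bound}
Over one block the clock multiplies the population by $W=\E_X\cosh(s\langle X,g\rangle)\ge1$. We use $\ln W\ge(W-1)-(W-1)^2/2$. By (F3), $\|W-1-s^2V/2\|_2=O(\delta^4)$. Thus
\[
\E\ln W\ge\frac{s^2}{2}\E V+\frac{s^4}{24}\E_X\E\langle X,g\rangle^4-\frac{s^4}{8}\E V^2-O(\delta^6).
\]
By \eqref{eq:var} and Jensen's inequality, $\E_X\E\langle X,g\rangle^4\ge3(\E V)^2-O(n)$. Also
\[
\E V\ge\sum_{i,j\le n}\rho_{i-j}\Big(1-\frac{|i-j|}{L}\Big)\ge n\sigma^2-\kappa-\frac{n\kappa}{L}.
\]
It follows that
\[
\E\ln W\ge\frac{s^2}{2}\E V-\frac{s^4}{8}\operatorname{Var}V-O(s^2)\ge n\Big(\frac{\sigma^2s^2}{2}-\frac{\kappa s^2}{2L}-\frac{\sigma^4s^4L}{6}\Big)-O(s^2).
\]
This proves \eqref{eq:clock}. At $L=\lfloor L^*\rfloor$, each of the two losses equals $\frac12\sigma^2\sqrt{\kappa/3}\,s^3+O(s^4)$.

\paragraph{Upper bound}
Fix $x\in\{\pm1\}^n$, extend it periodically, and define
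\[
u_k=\frac1n\sum_{i=1}^n(1-x_ix_{i+k}),\qquad U=\sum_{k\in\Z}\rho_ku_k,\qquad S=\sum_{k\in\Z}A_ku_k .
\]
Then $0\le u_k=u_{-k}\le2$, $u_{k+l}\le u_k+u_l$, and $u_1\le U/(2\rho_1)$. Let $\mu=\sum_{j,k\in\Z}\E g_0g_jg_k$, and put
\[
\xi=s\langle x,g\rangle,\qquad\eta=\frac{s^2}{2}(V-\E V)-\frac{\mu s^2}{3\sigma^2}\langle\one,g\rangle,\qquad\Psi=\xi-\eta .
\]
The variable $\eta$ has mean zero and does not depend on $x$.

\begin{lem}\label{lem:one}
There is a constant $C_0$ such that $\ln\E e^{\Psi}\le nB(x)+O(s^2)$ uniformly in $x$, where
\[
B(x)=\frac{\sigma^2s^2}{2}-\frac{\sigma^4s^4L}{3}-\frac{s^2}{2}(1-C_0s)\,U+\frac{\sigma^4s^4}{2}\,S .
\]
\end{lem}
\begin{proof}
For each fixed $r$ we have $\|\xi\|_r=O(\delta)$ and $\|\eta\|_r=O(\delta^2)$. Since $V\ge0$, we also have $\Psi\le\xi+O(\delta^2)$. By (F3), the fourth-order Taylor expansion of $\E e^\Psi$ therefore has remainder $O(\delta^5)$. Take logarithms, and use $\E\xi^4=3(\E\xi^2)^2+O(s^4n)$. This gives
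\begin{equation}\label{eq:taylor}
\ln\E e^\Psi=\tfrac12\E\xi^2+\big(\tfrac16\E\xi^3-\E\xi\eta\big)+\tfrac12\E\eta^2-\tfrac12\E\xi^2\eta+O(s^2).
\end{equation}
We estimate the four terms in order.

First, the periodic extension adds at most $|k|$ products at lag $k$. Hence
\[
\E\xi^2=s^2\langle x,\Gamma x\rangle=s^2n(\sigma^2-U)+O(s^2).
\]

Second, $\sum_{i\le n}|x_ix_{i+j}x_{i+k}-x_i|=nu_{j-k}\le n|j-k|u_1$, and $|1-A_k|\le|k|/L$. By (F2),
\begin{align*}
\E\xi^3&=s^3\mu\langle\one,x\rangle+O(s^3nu_1+s^3),\\
\E\xi\eta&=s^3\Big(\frac\mu2-\frac\mu3\Big)\langle\one,x\rangle+O(s^3n/L+s^3).
\end{align*}
The main terms cancel in \eqref{eq:taylor}, leaving $O(s^3nU+s^2)$.

Third, by (F2) the linear part of $\eta$ contributes $O(s^4n)$ to both $\E\eta^2$ and $\E\xi^2\eta$. So \eqref{eq:var} gives $\frac12\E\eta^2\le\sigma^4s^4nL/6+O(s^2)$.

Fourth, \eqref{eq:cov} gives $\E\xi^2\eta=s^4\langle\Gamma x,A\Gamma x\rangle+O(s^2)$, where
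\[
\langle\Gamma x,A\Gamma x\rangle=\sum_{i,j,a,b=1}^nx_ix_j\,\rho_{i-a}\,A_{a-b}\,\rho_{b-j}.
\]
Since $\sum_k|A_{k+h}-A_k|\le2|h|$, replacing $A_{a-b}$ by $A_{i-j}$ changes this sum by $O(n)$. Letting $a$ and $b$ then range over $\Z$ changes it by $O(L)$. Consequently,
\[
\langle\Gamma x,A\Gamma x\rangle=\sigma^4\langle x,Ax\rangle+O(n)=\sigma^4n(L-S)+O(n+L^2).
\]
Substituting the four estimates in \eqref{eq:taylor} proves the lemma.
\end{proof}

Next we join the blocks. Given $x^1,\dots,x^m\in\{\pm1\}^n$, let $\Psi_j=\xi_j-\eta_j$ be formed from $x^j$ and the $j$-th block of the environment.

\begin{lem}\label{lem:glue}
$\ln\E\exp\sum_{j\le m}\Psi_j\le n\sum_{j\le m}B(x^j)+m\cdot O(s^2\ln^2(1/s))$.
\end{lem}
\begin{proof}
For a single block define the kernel
\[
\mathcal K(e,e')=\E\big[\exp(\Psi)\,1\{E_n=e'\}\mid E_0=e\big]/\pi(e'),
\]
and view it as an operator on $L^2(\pi)$. By the Markov property, the expectation in the lemma is $\langle\one,\mathcal K_1\cdots\mathcal K_m\one\rangle_\pi$. This is at most the product of the Hilbert--Schmidt norms. The mean of $\mathcal K$ under $\pi\otimes\pi$ is $\lambda=\E\exp\Psi$.

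Choose $b=O(\ln(1/s))$ with $\vartheta^b\le s$. Let $\Psi'$ be $\Psi$ with the first $b$ and the last $b$ coordinates of $g$ set to zero. Each coordinate affects $\Psi$ by $O(s+s^2L)=O(s)$, so $\Psi=\Psi'+O(sb)$. Applying (F1) at both ends of the block gives
\[
\mathcal K(e,e')=(1+O(sb))\,\E\exp\Psi'\qquad\text{for all }e,e'.
\]
Hence $\mathcal K=\lambda(1+O(sb))$, and
\[
\|\mathcal K\|_{\rm HS}^2=\lambda^2+\operatorname{Var}_{\pi\otimes\pi}\mathcal K=\lambda^2\big(1+O(s^2b^2)\big).
\]
Now apply Lemma \ref{lem:one}.
\end{proof}

Consider any rule, and let $X^j$ be the $j$-th block of its phenotype process. Since $\E\eta_j=0$, Jensen's inequality gives
\[
\E\ln W_{mn}=\E\ln\E_X\exp\sum_j\Psi_j\le\ln\E_X\E\exp\sum_j\Psi_j .
\]
By Lemma \ref{lem:glue},
\begin{equation}\label{eq:master}
\Lambda\le\limsup_{m\to\infty}\frac{1}{mn}\ln\E_X\exp\Big(n\sum_{j\le m}B(X^j)\Big)+o(s^3),
\end{equation}
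where the error term does not depend on the rule.

It remains to compare $S$ with $U$. For $h\ge0$ and $k\ge1$, subadditivity gives $u_h\le(h/k)u_k+ku_1$. Multiply by $2k\rho_k\ge0$ and sum over $k\ge1$. Since $u_1\le U/(2\rho_1)$, we obtain
\begin{equation}\label{eq:sub}
u_h\le(h+C)\,U/\kappa .
\end{equation}
Therefore $S\le(1+Cs)L^2U/(3\kappa)$, that is,
\[
\sigma^4s^2S\le(1+Cs)(L/L^*)^2\,U .
\]
Fix $\varepsilon\in(0,1/2)$ and take $L=\lfloor(1-\varepsilon)L^*\rfloor$. For small $s$, the last two terms of $B(x)$ then have a nonpositive sum for every $x$. By \eqref{eq:master},
\[
\Lambda^*\le\frac{\sigma^2s^2}{2}-\frac{\sigma^4s^4L}{3}+o(s^3)=\frac{\sigma^2s^2}{2}-(1-\varepsilon)\,\sigma^2\sqrt{\frac\kappa3}\,s^3+o(s^3).
\]
Letting $\varepsilon\to0$ completes the proof.\qed

\section{Proof of Theorem \ref{thm:memory}}\label{app:memory}

We keep the notation of Appendix \ref{app:weak}. Let $\bar u=S/L\in[0,2]$. Call positive integers $l,l'$ \emph{admissible} if $l+l'\le L/2$. Let $v_{l,l'}$ be the fraction of $i\le n$ for which $x_i\ne x_{i+l}$ and $x_{i+l}\ne x_{i+l+l'}$. Write $\E_z$ for expectation over one block of phenotypes generated from the initial mark $z$.

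\begin{lem}\label{lem:cycle}
For each $K$ there is $\beta\in(0,1]$ with the following property. For all small $s$, all $L\in[L^*,3L^*]$, all rules with $K$ marks and all $z$, either $\E_z\bar u\le1/12$, or $\E_zv_{l,l'}\ge\beta$ for some admissible $l,l'$.
\end{lem}
\begin{proof}
Otherwise there is a sequence of instances, with $s\to0$, along which $\E_z\bar u>1/12$ and $\max_{l,l'}\E_zv_{l,l'}\to0$. Since $\bar u$ is an average of the $u_k$ with $|k|<L$, some $k<L$ has $\E_zu_k>1/12$. For large $L$, this $k$ is a sum of at most $5K$ positive integers, each at most $L/(4K)$. By subadditivity, some $l\le L/(4K)$ has $\E_zu_l>1/(60K)$.

The pair consisting of the phenotype and the transmitted mark is a homogeneous Markov chain on $2K$ states. Let $\nu$ be the average of its laws at times $1,\dots,n$, and let $\Pi$ be its $l$-step transition matrix. Then $\|\nu\Pi-\nu\|_1\le2l/n\to0$. Along a subsequence, $(\nu,\Pi)\to(\bar\nu,\bar\Pi)$ with $\bar\nu\bar\Pi=\bar\nu$. The periodic extension affects $u_l$ and each admissible $v_{l,jl}$ by $O(L/n)=o(1)$. Their limiting expectations can therefore be computed from the chain $(\bar\nu,\bar\Pi)$.

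It follows that there are states $y,y'$ with different phenotypes such that $\bar\nu(y)\bar\Pi(y,y')>0$. A state of positive stationary mass is recurrent. So $\bar\Pi^j(y',y)>0$ for some $1\le j\le2K-1$. The pair $l,jl$ is admissible, and
\[
\lim\E_zv_{l,jl}\ge\bar\nu(y)\,\bar\Pi(y,y')\,\bar\Pi^j(y',y)>0,
\]
which is a contradiction.
\end{proof}

Let $\varepsilon=\beta/32$ and $L=\lceil(1+\varepsilon)L^*\rceil$. For admissible $l,l'$ and $v=v_{l,l'}$ we have the identity $u_{l+l'}=u_l+u_{l'}-4v$. For $h\ge L/2$, subadditivity and \eqref{eq:sub} then give
\[
u_h\le u_l+u_{l'}+u_{h-l-l'}-4v\le(h+C)\,U/\kappa-4v .
\]
Since $\sum_{|h|\ge L/2}A_h\ge L/8$ for large $L$,
\[
\sigma^4s^2L\,(\bar u+v/2)\le(1+Cs)(1+\varepsilon)^2\,U .
\]
Use this to eliminate $U$ from $B(x)$. Because $(1+\varepsilon)^{-2}\ge\max\{1-2\varepsilon,1/4\}$, we get
\[
B(x)\le\frac{\sigma^2s^2}{2}+\sigma^4s^4L\Big(Y-\frac13\Big)+O(s^4),\qquad Y=\varepsilon\bar u-\frac{v}{16}.
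\]
This holds for every admissible pair. By Lemma \ref{lem:cycle}, for each $z$ we can choose the pair so that $\E_zY\le\varepsilon/12$. Let $a=n\sigma^4s^4L=O(s^3n)$. As $|Y|\le1$ and $a\le1$,
\[
\E_ze^{aY}\le\exp(a\varepsilon/12+a^2).
\]
Apply this to each block in \eqref{eq:master}, conditioning on the mark with which the block starts. Uniformly over rules with $K$ marks,
\[
\Lambda\le\frac{\sigma^2s^2}{2}-\sigma^4s^4L\Big(\frac13-\frac{\varepsilon}{12}\Big)+o(s^3)\le\frac{\sigma^2s^2}{2}-\Big(1+\frac\varepsilon2\Big)\sigma^2\sqrt{\frac\kappa3}\,s^3+o(s^3).
\]
Comparison with Theorem \ref{thm:weak} completes the proof.\qed

\section{Proof of Proposition \ref{prop:strong}}\label{app:strong}

\paragraph{Part (i)}
Let $\mathbb P_n$ be the law of $E_1^n$, and let $R_w(e)=\sum_xw(x)\prod_tQ(x_t,e_t)$. The objective in the definition of $J_n$ equals
\[
n\,\E\ln d(E_1)-H(E_1^n)-\mathrm{KL}(\mathbb P_n\|R_w).
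\]
Hence $\Lambda^*\le G$. The weights $w^*$ of the words of length $n$ sum to one and satisfy $R_{w^*}=\mathbb P_n$. If they are nonnegative, Proposition \ref{prop:block} gives equality.

For the converse we use the bound
\begin{equation}\label{eq:kl}
\mathrm{KL}(\mathbb P_n\|R_w)\ge\mathbb P_n(F)\ln\frac{1}{R_w(F)}-\ln2,
\end{equation}
valid for every event $F$. Suppose that $w^*(y)=-2\gamma<0$ for a word $y$ of length $r$. Let $\phi(e_1^r)=\prod_tQ^{-1}(e_t,y_t)$. Let $F$ be the event that the average of $\phi$ over $m$ consecutive blocks of length $r$ is at most $-\gamma$. Then $\mathbb P_{mr}(F)\to1$. Under $R_w$, conditionally on $x$, the blocks are independent and $\phi$ has mean $0$ or $1$ on each. Hoeffding's inequality gives $R_w(F)\le\exp(-cm)$, with $c>0$ independent of $w$. By \eqref{eq:kl}, $\Lambda^*<G$.

\paragraph{Part (ii)}
Factor $P=P_1P_2$ with $P_1$ and $P_2$ stochastic. Let $D_x$ be the diagonal matrix with entries $Q^{-1}(e,x)$, and set
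\begin{equation}\label{eq:rule}
T_x=P_2D_xP_1 .
\end{equation}
Then $\sum_xT_x=P_2P_1$ is stochastic, and
\[
(\pi P_1)\,T_{y_1}\cdots T_{y_n}\one=\pi D_{y_1}PD_{y_2}\cdots PD_{y_n}\one=w^*(y).
\]
If the $T_x$ are nonnegative, they therefore form a rule that generates $w^*$ from the initial law $\pi P_1$. The uniform initial law is at least $1/k$ times this one, so the rule has growth rate $G$.

Take
\[
P_2=\Big(1-\frac{kp}2\Big)I+\frac p2\one\one^\top,\qquad P_1=\Big(1-\frac{kp}2\Big)^{-1}\Big(P-\frac p2\one\one^\top\Big).
\]
Both are stochastic with entries at least $p/2$, and $P_1P_2=P$. In the maximum row-sum norm, $\|Q-I\|\le p^2/5\le1/20$, so $\|Q^{-1}-I\|<p^2/4$. Hence
\[
T_x(z,z')\ge P_2(z,x)P_1(x,z')-\|Q^{-1}-I\|>0 .
\]

\paragraph{Part (iii)}
Here $d=2\cosh s$, and $Q$ is the symmetric matrix with flip probability $\alpha=1/(1+e^{2s})$. Let $P_1=P_2$ be symmetric with flip probability $r=(1-\sqrt{1-2q})/2$, so that $2r(1-r)=q$. The smallest entry in \eqref{eq:rule} is
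\[
\frac{(1-\alpha)r^2-\alpha(1-r)^2}{1-2\alpha}.
\]
It is nonnegative exactly when $e^s\ge(1-r)/r$, that is, when $\cosh s\ge(1-q)/q$.

For necessity, let $\Sigma$ be the matrix that swaps the two states. The alternating word of length $n$ has $w^*=\pi M^n\one$, where $M=D_{+}P\Sigma$. The matrix $M$ has trace $q$ and determinant $(1-2q)/(4\sinh^2s)$. Its eigenvalues are nonreal when $\cosh s<(1-q)/q$. The sequence $\pi M^n\one$ equals $1$ at $n=0$, so in that case it oscillates and takes negative values. By (i), $\Lambda^*<G$.

Finally, suppose that a phenotype-switching rule attains $G$. Then $\mathrm{KL}(\mathbb P_n\|R_w)=o(n)$, where $w$ is the law of a two-state Markov chain. Under $R_w$ we have $e_t=X_t\zeta_t$, where the $\zeta_t$ are independent signs with mean $\tau=\tanh s$. Put $\lambda=1-2q$.

If the chain is irreducible, the time averages of $e_t$, $e_te_{t+1}$ and $e_te_{t+2}$ deviate by any fixed amount from their stationary means with exponentially small probability. By \eqref{eq:kl}, those means must be $0$, $\lambda$ and $\lambda^2$. The first condition makes the chain symmetric, say with correlation $c$. The other two read $\tau^2c=\lambda$ and $\tau^2c^2=\lambda^2$, which force $\tau=1$. If the chain is reducible, it changes sign at most once. Both lagged averages then concentrate exponentially at $\tau^2$, which forces $\lambda=\lambda^2$. Each case is impossible.\qed

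\end{document}
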